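\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ad}{\mathcal{A}d_{0}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\sdim}{sdim}

\title{A short proof of the Dixmier correspondence\\ for nilpotent super Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

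\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Herscovich's theorem that induction from polarizations defines a
bijection $I:\fg_0^*/\Ad\to\Prim(\U(\fg))$ for every finite dimensional nilpotent super Lie
algebra $\fg$ over an algebraically closed field $k$ of characteristic zero, and that
$\U(\fg)/I(\lambda)\simeq\Cliff_q(k)\otimes A_p(k)$ with
$(2p,q)=\sdim(\fg/\fg^\lambda)$. The proof is a single induction, based on one elementary lemma
about two operators whose super commutator is $1$. Its only outside ingredients are the PBW
theorem and Quillen's lemma. In particular, the theorem for ordinary Lie algebras is reproved
rather than assumed. The argument also shows that every polarization induces a simple module.
\end{abstract}

\section*{Introduction}

This article gives a short, self-contained proof of the classification of primitive ideals for
nilpotent super Lie algebras obtained by E.~Herscovich in \cite{Her}. Let $\fg$ be such an
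algebra, of finite dimension over an algebraically closed field $k$ of characteristic zero, and
let $\lambda\in\fg_0^*$. We shall see that $\fg$ has polarizations at $\lambda$, that each of
them induces a simple module, and that all these modules have the same annihilator $I(\lambda)$.
The quotient $\U(\fg)/I(\lambda)$ is $\Cliff_q(k)\otimes A_p(k)$, where $2p$ and $q$ are the
ranks of the form $\lambda([\,,\,])$ on $\fg_0$ and on $\fg_1$. Finally, $\lambda\mapsto
I(\lambda)$ induces a bijection
\[ I:\fg_0^*/\Ad\longrightarrow\Prim(\U(\fg)) \]
from the coadjoint orbits of $\fg_0$ to the graded primitive ideals. These statements make up
Theorem~\ref{teo:main}.

For Lie algebras the theorem is Dixmier's algebraic form of Kirillov's orbit method
(\cite{Kir}; \cite{Dix}, Ch.~6). In the super case, V.~Kac stated related results in \cite{Kac},
Thms.~7 and~$7'$, in which A.~Sergeev found an error \cite{Ser}. A.~Bell and I.~Musson \cite{BM}
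showed that the primitive quotients are tensor products of Clifford and Weyl algebras, and
E.~Letzter \cite{Let} found a bijection between $\Prim(\U(\fg))$ and $\Prim(\U(\fg_0))$. See
\cite{Muk} for special cases and \cite{Sal} for the unitary analogue. The only proof of the full
statement that we know is the one in \cite{Her}, where unpublished work of M.~Duflo is also
mentioned. It uses three separate inductions, for simplicity, for independence of the
polarization and for the quotients. They rest on a super version of the irreducibility criterion
for induced modules (\cite{Dix}, 5.3.6), on the graded density theorem, on results of Sergeev and
on localization. Bijectivity is then deduced from the theorems of Letzter and Dixmier, with the
remark that it could also be obtained by imitating the classical proof. None of these tools is
needed below.

The idea is as follows. After dividing by a central ideal, and apart from trivial cases, $\fg$
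contains elements $x,y$ with $[x,y]=z$ central, and
\[ \U(\fg)/(z-1)\simeq W\otimes\U(\bar\fg)/(z-1), \]
where $W$ is $A_1(k)$ or $\Cliff_2(k)$ and $\dim\bar\fg=\dim\fg-2$. This splitting depends on
$x$, but \emph{the resulting correspondence of ideals does not}. Given a polarization, we may
therefore choose $x$ so that the polarization contains either $x$ or $y$. In both cases the
induced module splits along with the algebra, and the same few lines compute its submodules and
its annihilator. No two induced modules ever have to be compared.

The ingredients have a long history. Lemma~\ref{lema:taylor} is the classical Taylor lemma, or
algebraic Stone--von Neumann theorem (\emph{cf.}~\cite{NG} and \cite{Dix}, \S4.7).
Lemma~\ref{lema:kir} and the splitting are due to Kirillov and Dixmier for Lie algebras, and to
Bell and Musson in the super case. In \cite{Her}, Lemmas 4.10 and 4.11, the splitting serves to
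compute $\U(\fg)/I(\lambda)$ once $I(\lambda)$ is known to be well defined. Choosing $x$ inside a
polarization is also a step of the classical proof of independence. Our contribution is to apply
the splitting directly to the module induced from an \emph{arbitrary} polarization
(Proposition~\ref{prop:mod}), so that the whole theorem follows from one induction. We include
proofs of all these ingredients.

We refer to \cite{Her} in the numbering of its arXiv version. There, Theorem 4.5 carries an
additional clause, absent from the summary of the main results, saying that the polarization can
be chosen $\fg$-invariant. We omit this clause because it is false, even for Lie algebras
(Example~\ref{ex:noideal}).

Section~\ref{sec:alg} fixes the conventions and proves the Taylor lemma. Section~\ref{sec:lie}
treats enveloping algebras and their ideals, and Section~\ref{sec:pol} treats polarizations and
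induced modules. The theorem is stated and proved in Section~\ref{sec:main}.

\section{Preliminaries on super algebras}\label{sec:alg}

\subsection{Conventions}

The field $k$ is algebraically closed of characteristic zero. Subspaces, subalgebras, ideals and
modules are $\mathbb{Z}/2\mathbb{Z}$-graded, and ideals are two-sided, unless we say otherwise.
Thus a module is \emph{simple} if it is nonzero and has no nonzero proper graded submodule, and an
ideal is \emph{primitive} if it is the annihilator of a simple module. We write
$\sdim V=(\dim V_0,\dim V_1)$. Brackets in a super algebra $R$ are super commutators, $\Z(R)$ is
its super center, and tensor products obey the Koszul sign rule.

The Weyl algebra $A_p(k)$ is purely even. The Clifford algebra $\Cliff_q(k)$ of a nondegenerate
quadratic space of dimension $q$ has odd generators. In particular, the super algebra generated by
two homogeneous elements $\xi,y$ of the same parity, with the relations
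\begin{equation}\label{eq:W}
[\xi,y]=1,\qquad [\xi,\xi]=[y,y]=0,
\end{equation}
is $A_1(k)$ if they are even and $\Cliff_2(k)$ if they are odd. Recall that
$A_1(k)\otimes A_p(k)\simeq A_{p+1}(k)$ and $\Cliff_2(k)\otimes\Cliff_q(k)\simeq\Cliff_{q+2}(k)$.

\subsection{The Taylor lemma}

Let $Q$ be a homogeneous operator on a super vector space $V$ and let $E,F$ be subspaces. We write
$F=k[Q]\otimes E$ if $F$ consists of the finite sums $\sum_nQ^ne_n$ with $e_n\in E$, and the
coefficients $e_n$ of such a sum are unique. Here $n$ runs over $\mathbb{N}_0$ if $Q$ is even, and
over $\{0,1\}$ if $Q$ is odd. An element of an algebra acts on that algebra by left multiplication.

\begin{lema}\label{lema:taylor}
Let $P,Q$ be homogeneous operators on $V$ of the same parity, with $[P,Q]=\pm1$ and
$[P,P]=[Q,Q]=0$. Then the space of vectors killed by some power of $P$ is $k[Q]\otimes\ker P$.
\end{lema}
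\begin{proof}
Changing the sign of $Q$, we may assume $[P,Q]=1$. For $e\in\ker P$ and $n\geq1$ in the above
range we have $PQ^ne=nQ^{n-1}e$. Hence, for $e_0,\dots,e_n\in\ker P$,
\[ P^n(e_0+Qe_1+\dots+Q^ne_n)=n!\,e_n. \]
So the coefficients of such a sum are unique, and $P^{n+1}$ kills it. Conversely, let
$P^{n+1}v=0$. In the odd case $P^2=0$, so we may take $n\leq1$. Then $P^nv\in\ker P$, and
$v-Q^nP^nv/n!$ is killed by $P^n$. We conclude by induction on $n$.
\end{proof}

\section{Nilpotent super Lie algebras}\label{sec:lie}

\subsection{Basic facts}

From now on $\fg$ is a finite dimensional nilpotent super Lie algebra. We use the PBW theorem
\cite{Ros}: the ordered monomials in a homogeneous basis of $\fg$, with odd elements occurring at
most once, form a basis of $\U(\fg)$.

Let $G$ be the group of automorphisms of $\fg$ generated by the $\exp(\ad u)$, $u\in\fg_0$. Its
restriction to $\fg_0$ is the adjoint group $\Ad$, so its orbits in $\fg_0^*$ are the coadjoint
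orbits. For $u\in\fg_0$, the derivation $\ad u$ of $\U(\fg)$ is locally nilpotent and preserves
every ideal. Hence \emph{$G$ preserves every ideal of $\U(\fg)$}.

We also need Quillen's lemma \cite{Qui}: if an ordinary $k$-algebra has an exhaustive increasing
filtration, indexed by $\mathbb{N}_0$, whose associated graded algebra is commutative and finitely
generated, then every endomorphism of a simple module is algebraic over $k$. Since $k$ is
algebraically closed, such an endomorphism is a scalar.

\begin{lema}\label{lema:qui}
If $I$ is a primitive ideal of $\U(\fg)$, then $\Z(\U(\fg)/I)=k$.
\end{lema}
\begin{proof}
Let $V$ be simple with annihilator $I$, and let $c\in\Z(\U(\fg)/I)$ be homogeneous. If $c$ is odd,
then $c^2=0$, so the submodule $cV$ is proper and $c=0$. Let $c$ be even, and choose $i$ with
$V_i\neq0$. Then $V_i$ is a simple module over the ordinary algebra $\U(\fg)_0$. The associated
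graded algebra of the latter is $S(\fg_0)\otimes\Lambda^{\mathrm{even}}\fg_1$, which is commutative
and finitely generated. So $c$ acts by a scalar on $V_i$, and hence on $V=\U(\fg)V_i$.
\end{proof}

A \emph{reducing pair} $(y,z)$ consists of a nonzero even element $z$ of the super center of $\fg$
and a homogeneous $y\in\fg$ such that $[\fg,y]=kz$ and $[y,y]=0$.

\begin{lema}\label{lema:kir}
Suppose that the super center of $\fg$ is $kz$, with $z$ even. Then either there is a reducing
pair $(y,z)$, or $\fg=kz$, or $\fg=kz\oplus kc$ with $c$ odd and $[c,c]=z$.
\end{lema}
\begin{proof}
Let $Y/kz$ be the super center of $\fg/kz$. Every homogeneous $y\in Y\setminus kz$ satisfies
$[\fg,y]=kz$. Suppose that none of them satisfies $[y,y]=0$. Then $Y_0=kz$, and $y\mapsto[y,y]$ is
a quadratic form on $Y_1$ without nontrivial zeros. So $Y=kz$, or $Y=kz\oplus kc$ with $[c,c]=z$.
The super centralizer $\fa$ of $Y$ is an ideal of codimension $\dim Y_1$, and $\fa\cap Y=kz$. By
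nilpotency, every nonzero ideal of $\fg/kz$ meets $Y/kz$ nontrivially. Thus $\fa=kz$ and $\fg=Y$.
\end{proof}

\subsection{Splitting the enveloping algebra}\label{subsec:split}

Fix a reducing pair $(y,z)$ and let $\fk=\{u\in\fg:[u,y]=0\}$. This subspace has codimension one
and contains $y$ and $z$. By the Jacobi identity it contains $[\fg,\fg]$, so it is an ideal. Put
$\bar\fg=\fk/ky$, keep the name $z$ for the image of $z$, and set
\[ R=\U(\fg)/(z-1),\qquad C=\U(\fk)/(z-1),\qquad \bar R=\U(\bar\fg)/(z-1)=C/yC. \]
By PBW, $C$ is a subalgebra of $R$. Let $\pi:C\to\bar R$ be the projection, and for an ideal $I$
of $R$ define
\[ \bar I=\pi(I\cap C). \]
So far everything depends only on $(y,z)$.

Now choose any homogeneous $x\in\fg$ with $[x,y]=z$. It has the parity of $y$, and
$\fg=kx\oplus\fk$. In $R$, put
\[ \xi=x-\tfrac12\,y\,[x,x]. \]
Then $\xi$ and $y$ satisfy \eqref{eq:W}. In the even case this is clear, as $\xi=x$. In the odd
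case $w=\frac12[x,x]=x^2$ lies in $\fk$ and commutes with $x$ and $y$. Since $y^2=0$, we get
$[\xi,y]=1$ and $\xi^2=w-w(xy+yx)=0$. Let $W\subseteq R$ be the subalgebra generated by $\xi$ and
$y$, and let $B=\{b\in C:[\xi,b]=0\}$.

\begin{prop}\label{prop:split}
For every choice of $x$, the following hold.
\begin{itemize}
\item[(i)] $C=k[y]\otimes B$, and $\pi$ restricts to an isomorphism $B\to\bar R$.
\item[(ii)] Multiplication is an isomorphism $W\otimes B\to R$. Moreover $W\simeq A_1(k)$ if $y$
is even, and $W\simeq\Cliff_2(k)$ if $y$ is odd.
\item[(iii)] The map $I\mapsto\bar I$ is a bijection from the ideals of $R$ to those of $\bar R$.
It satisfies $\bar I=\pi(I\cap B)$ and $R/I\simeq W\otimes(\bar R/\bar I)$.
\end{itemize}
\end{prop}
\begin{proof}
The derivations $\ad y$ and $\ad\xi$ of $R$ are locally nilpotent: in the even case because $\fg$
is nilpotent, and in the odd case because their squares vanish. As $\fk$ is an ideal and
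$\xi-x\in C$, the derivation $\ad\xi$ preserves $C$.

By PBW, $R=k[x]\otimes C$. Hence $R=k[\xi]\otimes C$, since $\xi=x$ in the even case and
$\xi\in x+C$ in the odd case. Lemma~\ref{lema:taylor} with $(P,Q)=(\ad y,\xi)$ gives
$R=k[\xi]\otimes\ker(\ad y)$. Since $C\subseteq\ker(\ad y)$, it follows that $\ker(\ad y)=C$.

Let $I$ be any ideal of $R$, possibly $R$ itself. Apply Lemma~\ref{lema:taylor} to $I$ with
$(P,Q)=(\ad y,\xi)$, and then to $I\cap C$ with $(P,Q)=(\ad\xi,y)$. We obtain
\begin{equation}\label{eq:twice}
I=k[\xi]\otimes(I\cap C),\qquad I\cap C=k[y]\otimes(I\cap B).
\end{equation}
Take $I=R$. The second equality gives $C=B\oplus yC$, and so (i). The two equalities together show
that the monomials $\xi^my^n$, which span $W$, form a basis of $R$ as a right $B$-module. Since $B$
super commutes with $\xi$ and $y$, this proves (ii).

For general $I$, \eqref{eq:twice} says that $I=W\otimes(I\cap B)$ and $\bar I=\pi(I\cap B)$.
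Conversely, for every ideal $J$ of $B$, the space $W\otimes J$ is an ideal of $R$ whose
intersection with $B$ is $J$. This proves (iii).
\end{proof}

\section{Polarizations}\label{sec:pol}

\subsection{Definitions}

We extend each $\lambda\in\fg_0^*$ by zero on $\fg_1$. It defines an even superantisymmetric form
$\langle u,u'\rangle=\lambda([u,u'])$ on $\fg$, with kernel $\fg^\lambda$. As in \cite{Her}, a
\emph{polarization} at $\lambda$ is a subalgebra $\fh$ which is maximal among the totally isotropic
subspaces of $\fg$. It contains $\fg^\lambda$, and in particular the super center. The restriction
of $\lambda$ is a character of $\fh$, and the induced module is
\[ M(\lambda,\fh)=\U(\fg)\otimes_{\U(\fh)}k_\lambda
   =\U(\fg)\Big/\sum_{u\in\fh}\U(\fg)\,(u-\lambda(u)). \]
It is nonzero by PBW. We take its generator to be even; the other choice of parity has the same
submodules and the same annihilator.

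\subsection{Reduction of polarizations and of induced modules}

We keep the notation of Subsection~\ref{subsec:split}, and fix $\lambda\in\fg_0^*$ with
$\lambda(z)=1$ and $\lambda(y)=0$. Its restriction to $\fk$ descends to a functional
$\bar\lambda\in\bar\fg_0^*$.

\begin{lema}\label{lema:pol}
\begin{itemize}
\item[(i)] $\sdim(\fg/\fg^\lambda)-\sdim(\bar\fg/\bar\fg^{\bar\lambda})$ is $(2,0)$ if $y$ is
even, and $(0,2)$ if $y$ is odd.
\item[(ii)] The preimage in $\fk$ of a polarization at $\bar\lambda$ is a polarization at
$\lambda$.
\item[(iii)] Let $\fh$ be a polarization at $\lambda$. One can choose $x$ so that $\lambda(x)=0$
and $\fh$ contains $x$ or $y$. The image $\bar\fh$ of $\fh\cap\fk$ in $\bar\fg$ is a polarization
at $\bar\lambda$.
\end{itemize}
\end{lema}
\begin{proof}
We have $\fk=y^\perp$, because $[u,y]=\langle u,y\rangle z$. For any choice of $x$, the plane
$H=kx\oplus ky$ is nondegenerate. Thus $\fg=H\oplus H^\perp$ and $\fk=ky\oplus H^\perp$, and the
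projection $H^\perp\to\bar\fg$ is an isomorphism preserving the forms. This gives (i).

If $t\in\{x,y\}$ is isotropic, then $t^\perp=kt\oplus H^\perp$. So the maximal totally isotropic
subspaces of $\fg$ containing $t$ are exactly the $kt\oplus L$ with $L$ maximal totally isotropic
in $H^\perp$. Taking $t=y$ gives (ii).

For (iii), if $\fh\subseteq\fk$ then $y\in\fh$ by maximality. Otherwise we can choose $x\in\fh$.
Since $z\in\fh$, we may in either case replace $x$ by $x-\lambda(x)z$. Now $\fh=kt\oplus L$ as
above, and the subalgebra $\bar\fh$ is the image of $L$. So it is maximal totally isotropic.
\end{proof}

Since $z$ acts as $1$ on the induced modules, they are modules over $R$ and $\bar R$. The next
result is the key step.

\begin{prop}\label{prop:mod}
Let $\fh$ be any polarization at $\lambda$, and suppose that $\bar M=M(\bar\lambda,\bar\fh)$ is
simple. Then $M=M(\lambda,\fh)$ is simple, and $\overline{\Ann_RM}=\Ann_{\bar R}\bar M$.
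\end{prop}
\begin{proof}
Choose $x$ as in Lemma~\ref{lema:pol}\,(iii), form $\xi$, $W$ and $B$ with this $x$, and let $v$ be
the generator of $M$. If $y\in\fh$, then $yv=0$, and we put $(t,s)=(y,\xi)$. If $x\in\fh$, then
$xv=0$ and $[x,x]v=0$, so $\xi v=0$, and we put $(t,s)=(\xi,y)$.

In both cases $t$ kills $Bv$. The monomials $s^mt^n$ span $W$, so $M=WBv=\sum_ms^mBv$.
Lemma~\ref{lema:taylor} with $(P,Q)=(t,s)$ shows that $t$ is locally nilpotent on $M$ and, by
uniqueness of the coefficients, that
\begin{equation}\label{eq:M}
M=k[s]\otimes Bv,\qquad \ker t=Bv.
\end{equation}

Let $u\in\fh\cap\fk$ be homogeneous, with image $\bar u\in\bar\fh$. By
Proposition~\ref{prop:split}\,(i) we can write $u-\lambda(u)=\sum_ny^nb_n$ with $b_n\in B$, and then
$\pi(b_0)=\bar u-\bar\lambda(\bar u)$. Applying this element to $v$ gives
\[ \sum_ny^nb_nv=0. \]
If $y=t$, the terms with $n>0$ vanish. If $y=s$, all the $b_nv$ vanish by \eqref{eq:M}. Either way
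$b_0v=0$. So, identifying $B$ with $\bar R$ by $\pi$, the module $Bv$ is a nonzero quotient of
$\bar M$. Therefore $Bv\simeq\bar M$.

As $t$ is locally nilpotent, a nonzero submodule of $M$ meets $\ker t=Bv$ in a nonzero
$B$-submodule. It then contains $v$, so $M$ is simple. Finally, $B$ super commutes with $W$, so a
homogeneous element of $B$ kills $M=WBv$ if and only if it kills $Bv$. Hence
$\pi(B\cap\Ann_RM)=\Ann_{\bar R}\bar M$, and Proposition~\ref{prop:split}\,(iii) completes the
proof.
\end{proof}

\section{The Dixmier map}\label{sec:main}

\subsection{The main theorem}

\begin{teo}\label{teo:main}
Let $\fg$ be a finite dimensional nilpotent super Lie algebra over $k$.
\begin{itemize}
\item[(i)] Every $\lambda\in\fg_0^*$ has a polarization. For every polarization $\fh$ at $\lambda$
the module $M(\lambda,\fh)$ is simple, and its annihilator $I(\lambda)$ in $\U(\fg)$ does not
depend on $\fh$.
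\item[(ii)] $\U(\fg)/I(\lambda)\simeq\Cliff_q(k)\otimes A_p(k)$, where
$(p,q)=(\dim(\fg_0/\fg_0^\lambda)/2,\ \dim(\fg_1/\fg_1^\lambda))$.
\item[(iii)] Every proper ideal $I$ with $\Z(\U(\fg)/I)=k$ is of the form $I(\lambda)$. By
Lemma~\ref{lema:qui}, this applies to every primitive ideal.
\item[(iv)] $I(\lambda)=I(\lambda')$ if and only if $\lambda$ and $\lambda'$ lie in the same
$\Ad$-orbit.
\end{itemize}
Thus $\lambda\mapsto I(\lambda)$ induces a bijection $\fg_0^*/\Ad\to\Prim(\U(\fg))$. When
$\fg_1=0$, it is by construction the usual Dixmier map.
\end{teo}

\begin{proof}
We argue by induction on $\dim\fg$, the case $\fg=0$ being trivial. We begin with two remarks.

First, an element $a\in G$ carries the polarizations at $\lambda$ to those at $a\lambda$, and the
left ideal defining $M(\lambda,\fh)$ to the one defining $M(a\lambda,a\fh)$. So one of these
modules is simple if the other is. They have the same annihilator, because $G$ preserves ideals.
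It is therefore enough to check (i) and (ii) at one point of each orbit, and the ``if'' part of
(iv) then follows.

Second, let $\fz$ be the super center of $\fg$. It is fixed pointwise by $G$, and it acts on
$M(\lambda,\fh)$ through $\lambda|_\fz$. In particular the annihilator determines $\lambda|_\fz$.
Likewise, if $I$ is as in (iii), then $\fz$ maps to the scalars of $\U(\fg)/I$ by an even
functional. So we may fix an even functional $\chi$ on $\fz$, and consider only the $\lambda$
extending $\chi$ and the ideals containing $u-\chi(u)$ for all $u\in\fz$.

\medskip\noindent\emph{Case 1: $\fn=\ker\chi$ is nonzero.}
The functionals under consideration vanish on the ideal $\fn$, and their kernels $\fg^\lambda$,
their polarizations and the ideals under consideration all contain $\fn$. So these objects, and the
induced modules, are pulled back from $\fg/\fn$. Also, $G$ maps onto the corresponding group for
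$\fg/\fn$. The induction hypothesis gives the result.

\medskip
Otherwise $\chi$ is injective. As $\fz\neq0$, we have $\fz=kz$ with $z$ even and $\chi(z)=1$. We
identify the ideals of $\U(\fg)$ containing $z-1$ with the ideals of $R=\U(\fg)/(z-1)$.
Lemma~\ref{lema:kir} leaves two cases.

\medskip\noindent\emph{Case 2: $\fg=kz$, or $\fg=kz\oplus kc$ with $[c,c]=z$.}
There is only one $\lambda$, its only polarization is $kz$, and the induced module is $R$ itself.
Here $R$ is $k$ or $\Cliff_1(k)$, and $(p,q)$ is $(0,0)$ or $(0,1)$, respectively. Every nonzero
homogeneous element of $R$ is invertible, so (i)--(iv) are clear.

\medskip\noindent\emph{Case 3: there is a reducing pair $(y,z)$.}
Let $\Lambda=\{\lambda\in\fg_0^*:\lambda(z)=1,\ \lambda(y)=0\}$. Every orbit on which
$\lambda(z)=1$ meets $\Lambda$. This is automatic if $y$ is odd, and follows from
$\exp(\tau\ad x)(y)=y+\tau z$, $\tau\in k$, if $y$ is even. So we only need to consider functionals
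in $\Lambda$.

(i) Let $\lambda\in\Lambda$. By induction and Lemma~\ref{lema:pol}\,(ii), it has a polarization. By
induction and Proposition~\ref{prop:mod}, every polarization gives a simple module whose
annihilator $I$ satisfies $\bar I=I(\bar\lambda)$. The map $I\mapsto\bar I$ is injective and
depends only on $(y,z)$. Hence $I(\lambda)$ is well defined, and
\begin{equation}\label{eq:red}
\overline{I(\lambda)}=I(\bar\lambda).
\end{equation}

(ii) By \eqref{eq:red} and Proposition~\ref{prop:split}, we have
$\U(\fg)/I(\lambda)\simeq W\otimes(\U(\bar\fg)/I(\bar\lambda))$. Tensoring with $W$ adds $1$ to $p$
if $y$ is even, and adds $2$ to $q$ if $y$ is odd. This agrees with Lemma~\ref{lema:pol}\,(i).

(iii) The super center of $\bar R/\bar I$ embeds in that of $W\otimes(\bar R/\bar I)\simeq R/I$, so
it is $k$. By induction $\bar I=I(\mu)$ for some $\mu\in\bar\fg_0^*$, and $\mu(z)=1$ because $z-1$
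lies in this ideal. Pulling $\mu$ back to $\fk$ and extending it to $\fg$, we get
$\lambda\in\Lambda$ with $\bar\lambda=\mu$. Then $I=I(\lambda)$ by \eqref{eq:red}.

(iv) Let $\lambda,\lambda'\in\Lambda$ with $I(\lambda)=I(\lambda')$. By \eqref{eq:red} and
induction, $\bar\lambda$ is carried to $\bar\lambda'$ by a product of automorphisms
$\exp(\ad\bar u_i)$ with $u_i\in\fk_0$. The product of the $\exp(\ad u_i)$ is an element of $G$
which preserves $\fk$ and fixes $y$. Applying it to $\lambda$, we may assume that $\lambda$ and
$\lambda'$ agree on $\fk$. If $y$ is odd, then $\fg_0\subseteq\fk$ and we are done. If $y$ is even,
then $\exp(\tau\ad y)$ fixes $\fk$ pointwise and sends $x$ to $x-\tau z$. For a suitable
$\tau\in k$ it carries $\lambda$ to $\lambda'$.
\end{proof}

\subsection{A consequence and an example}

The proof did not use that primitive ideals are maximal, and we recover this known fact.

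\begin{coro}
For a proper ideal $I$ of $\U(\fg)$, the following are equivalent: $I$ is maximal; $I$ is
primitive; $\Z(\U(\fg)/I)=k$.
\end{coro}
\begin{proof}
A maximal ideal is primitive, and Lemma~\ref{lema:qui} gives the next implication. If
$\Z(\U(\fg)/I)=k$, then by Theorem~\ref{teo:main} the quotient is $\Cliff_q(k)\otimes A_p(k)$,
which is a simple super algebra.
\end{proof}

We end with the example announced in the introduction.

\begin{ex}\label{ex:noideal}
Let $\fg$ be the purely even nilpotent Lie algebra with basis $d,e_1,e_2,e_3,e_4,z$, whose nonzero
brackets are, up to antisymmetry,
\[ [e_1,e_4]=z,\qquad [e_2,e_3]=-z,\qquad [d,e_i]=e_{i+1}\quad(i=1,2,3). \]
It is the extension of a Heisenberg algebra by a nilpotent derivation. Let $\lambda=z^*$ in the
dual basis. Then $d\in\fg^\lambda$, so every polarization at $\lambda$ contains $d$. A
$\fg$-invariant one would also contain $e_2$ and $e_3$, which is impossible because
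$\lambda([e_2,e_3])=-1$. So there is no $\fg$-invariant polarization at $\lambda$.
\end{ex}

\end{document}
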